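# Indexed intuitionistic logic is complete for arbitrary families of intersection types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard presented the non-idempotent intersection types of the untyped λ-calculus as a logic LJ(I), and proved completeness for finite families of types in the model $R_\infty$. We remove the finiteness hypothesis, for every extensional relational graph model, keeping his three deduction rules and finite proofs. Formulas may be infinite trees, and an inhabitant $M$ is replaced by a term with the same Böhm tree, computable from $M$ alone. We prove that both changes are necessary. We also determine exactly what the original logic proves about infinite families.

## 1. Introduction

Intersection typing is not a logic in the usual sense, because its application rule requires several premises to type the same term. Building on the indexed linear logic of Bucciarelli and Ehrhard [4], Ehrhard [5] defined a logic LJ(I) without this requirement. A sequent of LJ(I) represents a family $(\Phi_j,b_j)_{j\in J}$ of contexts and types. A term $M$ *inhabits* the family if $\Phi_j\vdash M:b_j$ for all $j$.

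### Previous results

Ehrhard proves that the term underlying a proof inhabits the family of its conclusion. In the simply typed case he proves the converse up to η.

For the untyped calculus, the best result I know is his completeness theorem [5, Theorem 6]. It concerns the model $R_\infty$ and assumes that **$J$ is finite**. If $M$ inhabits the family, every sequent representing it is then provable, by a term in a set $\mathcal H_\Omega(M)$ of partial expansions of $M$. That term depends on the sequent and need not have the denotation of $M$.

Breuvart and Olimpieri [3] develop an idempotent indexed logic with type fixpoints, and leave the relational version for the untyped calculus to future work. Vial [7] shows that every multiset typing derivation can be given rigid indices. His indices need only be distinct among siblings, and his application rule still requires several premises to type the same term. Theorem 2(b) shows that the analogue of his result for LJ(I) fails.

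### New results

Let $\mathrm{LJ}^\infty(I)$ consist of Ehrhard's three rules, with formulas read coinductively. Proofs remain finite, and the axiom still compares formulas syntactically. Section 2 gives the definitions, including that of a *bounded* sequent. All of Ehrhard's sequents are bounded, whatever the size of $J$.

**Theorem 1.** From a λ-term $M$, with free variables among $x_1,\dots,x_r$, one can compute a λ-term $M^*$ with the same Böhm tree such that the following holds. Let $(\Phi_j,b_j)_{j\in J}$, with $J\subseteq I$ arbitrary, be a family over these variables in any extensional relational graph model.

- **(a)** $M$ inhabits the family if and only if some sequent representing it has an $\mathrm{LJ}^\infty(I)$ proof with term $M^*$.
- **(b)** If $M$ inhabits the family, every bounded sequent representing it has an $\mathrm{LJ}^\infty(I)$ proof whose term is βη-equal to $M^*$.

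Thus each of Ehrhard's sequents is provable in $\mathrm{LJ}^\infty(I)$ exactly when its family is inhabited. Moreover, the entire denotation of a closed term in $R_\infty$ is the conclusion of a single finite proof.

**Theorem 2.** Work in $R_\infty$, and let $Y_f=(\lambda x.f(xx))(\lambda x.f(xx))$.

- **(a)** One of Ehrhard's sequents, with $J$ arbitrary, is provable in the original LJ(I) if and only if its family has an inhabitant with finite Böhm tree. Some such sequent is unprovable in LJ(I), although $Y_f$ inhabits its family.
- **(b)** No sequent representing that family has an $\mathrm{LJ}^\infty(I)$ proof whose term is βη-equal to $Y_f$.
- **(c)** Some unbounded sequent is unprovable in $\mathrm{LJ}^\infty(I)$, although a variable inhabits its family.

So infinite formulas are needed, $M^*$ cannot always be βη-equal to $M$, and "some" cannot become "every" in Theorem 1(a).

Ehrhard's proof rests on the equivalence of any two formulas representing the same family. Theorem 2(c) shows that this fails for infinite formulas, so a different method is needed. Section 3 gives a finite graph criterion ensuring that all typings of a term can be indexed consistently. Section 4 constructs a universal interpreter that satisfies it.

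## 2. Definitions

### Types

An *extensional relational graph model* is a nonempty set $D$ with a bijection $\mathcal M_{\rm fin}(D)\times D\cong D$, which we treat as an identity. For each $m\ge0$, an element decomposes uniquely as
$$a=(a[1],(a[2],\dots(a[m],a[{>}m])\dots)),$$
where the $a[i]$ are finite multisets and $a[{>}m]\in D$.

The model $R_\infty$ is the least set containing every sequence of finite multisets of its elements in which almost all entries are empty. It contains $e=([\,],e)$.

Contexts assign finite multisets to variables. The typing rules are:

- $x:[a]\vdash x:a$, all other variables having the empty multiset;
- from $\Phi,x:\mu\vdash M:b$ infer $\Phi\vdash\lambda x.M:(\mu,b)$;
- from $\Phi\vdash M:([a_1,\dots,a_k],b)$ and $\Phi_l\vdash N:a_l$ for $1\le l\le k$, infer $\Phi+\sum_l\Phi_l\vdash MN:b$.

We use three consequences of the soundness and approximation theorems of [2]. Typings are invariant under βη-conversion. Terms with the same Böhm tree have the same typings. Terms without head normal form, such as $\Omega=(\lambda x.xx)(\lambda x.xx)$, have no typing.

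### The logic

Fix a countably infinite set $I$. A *formula* is an infinite binary tree. Every formula $A$ has the form $C\Rightarrow_uB$ and carries a domain $\operatorname{dom}A\subseteq I$ and a family $\langle A\rangle\in D^{\operatorname{dom}A}$. We require that $\operatorname{dom}A=\operatorname{dom}B$, that $u:\operatorname{dom}C\to\operatorname{dom}B$ be finite-to-one, and that
$$\langle A\rangle_j=\big([\langle C\rangle_k\mid u(k)=j],\ \langle B\rangle_j\big).$$

Restriction to a set $K$, and relocation along a bijection $v$ defined on the domain, are given by Ehrhard's equations:
$$(C\Rightarrow_uB)|_K=C|_{u^{-1}K}\Rightarrow_u B|_K,\qquad v_*(C\Rightarrow_uB)=C\Rightarrow_{vu}v_*B.$$
Maps and families are restricted or transported accordingly. Relocation does not rename the indices of $C$.

A *sequent* $A_1^{u_1},\dots,A_r^{u_r}\vdash B$ has finite-to-one maps $u_i:\operatorname{dom}A_i\to J=\operatorname{dom}B$. It *represents* the family
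$$\Phi_j(x_i)=[\langle A_i\rangle_k\mid u_i(k)=j],\qquad b_j=\langle B\rangle_j .$$

Proofs are finite trees built with the following rules of [5].

- **Axiom.** $A_1^{u_1},\dots,A_r^{u_r}\vdash(u_i)_*A_i$, if $u_i$ is bijective and all other hypotheses have empty domain.
- **Introduction.** From $\Sigma,A^u\vdash B$ infer $\Sigma\vdash A\Rightarrow_uB$.
- **Elimination.** From $(C_i^{u_i})_i\vdash A\Rightarrow_uB$ and $((C'_i)^{v_i})_i\vdash A$ infer $(E_i^{w_i})_i\vdash B$. Here $\operatorname{dom}E_i$ is the disjoint union of $\operatorname{dom}C_i$ and $\operatorname{dom}C_i'$, the formulas $C_i,C'_i$ are the corresponding restrictions of $E_i$, and $w_i=u_i\cup uv_i$.

Reading the rules as variable, abstraction and application gives the *term* of a proof.

There is exactly one formula with empty domain, $\varepsilon_\emptyset=(\varepsilon_\emptyset\Rightarrow\varepsilon_\emptyset)$. Every λ-term is the term of a proof that uses only this formula.

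Ehrhard's own formulas, for $D=R_\infty$, are finite trees with leaves $\varepsilon_J$ representing the constant family $e$. They become formulas in our sense by unfolding $\varepsilon_J=(\varepsilon_\emptyset\Rightarrow\varepsilon_J)$. His LJ(I) has an additional axiom $\vdash\varepsilon_\emptyset$, whose term is an untypable constant. This axiom is derivable here, with term $\Omega$.

**Lemma 3.**

1. The term of a proof inhabits the family of its conclusion.
2. A hypothesis $\varepsilon_\emptyset$ can be added to a proof, and the hypothesis of a variable not free in the term can be deleted. The term is unchanged.
3. If $\vdash A_1\Rightarrow_{u_1}\cdots A_r\Rightarrow_{u_r}B$ has a proof with term $P$, then $A_1^{u_1},\dots,A_r^{u_r}\vdash B$ has one with term $Px_1\cdots x_r$.
4. The terms of the proofs of a given sequent are closed under β-reduction.

*Proof.* (1) Use induction on the proof. For an elimination at index $j$, use the left premise at $j$ and the right premise at each index in $u^{-1}(j)$.

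(2) This is an immediate induction. By (1), the hypothesis of a variable that is not free has empty domain.

(3) Apply (2), then eliminate against the axioms $A_i^{\rm id}\vdash A_i$.

(4) The substitution lemma [5, Lemma 4] says the following. If $\Sigma,A^u\vdash B$ and $\Sigma'\vdash A$ have proofs with terms $P$ and $Q$, and $\Sigma''$ combines $\Sigma$ and $\Sigma'$ as in the elimination rule, then $\Sigma''\vdash B$ has a proof with term $P[Q/x]$. This lemma and its auxiliary Lemmas 1–3 are proved by induction on proofs, using only identities for restriction and relocation. They therefore hold here. ∎

Part (4) is used only for Theorem 2.

### Formulas as named forests

A *forest* is a countable collection of rooted trees in which each node $\xi$ has a type $|\xi|\in D$ and each non-root node has a *slot*, a positive integer. Writing $\xi\cdot i$ for the set of children of $\xi$ with slot $i$, we require
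$$|\xi|[i]=[\,|\zeta|\mid\zeta\in\xi\cdot i\,].$$
Every countable family in $D$ unfolds into a forest with these root types. Two nodes of equal type have isomorphic subtrees, as one sees by matching children level by level.

The *address* of a node is the word of slots leading to it from its root. A *naming* maps nodes to $I$ and is injective on the nodes of each address.

Given a naming and a set $Y$ of nodes with a common address, define
$$\mathcal F_m(Y)=\mathcal F_0(Y\cdot(m+1))\Rightarrow_{\rm parent}\mathcal F_{m+1}(Y).$$
Its domain is $Y$ and its family is $\xi\mapsto|\xi|[{>}m]$, with nodes identified with their names. Write $\mathcal F=\mathcal F_0$. Restricting $\mathcal F(Y)$ to $Y'\subseteq Y$ gives $\mathcal F(Y')$.

Every formula is $\mathcal F(\text{roots})$ for a named forest: the roots are its indices, their children with slot $i$ are the indices of its $i$-th antecedent, and so on. A formula is *bounded* if only finitely many addresses occur in its forest. This depends only on its family. A sequent is bounded if its formulas are.

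## 3. A criterion for consistent indexing

Each axiom forces certain nodes to have equal names. We must ensure that no chain of these equalities joins two distinct nodes with the same address. The idea of following such chains comes from Vial's threads [7] and from the paths of Girard's geometry of interaction.

*Normal terms* are generated by
$$t::=\Omega\ \mid\ \lambda x_1\dots x_n.\,z\,t_1\cdots t_k\qquad(n,k\ge0).$$
The occurrences of the second form in this parse are the *blocks* of $t$. We take bound variables to be distinct.

Give a closed normal term $t$ an address $\alpha(t)$. All its blocks and variables then receive addresses: in a block $s=\lambda x_1\dots x_n.z\,s_1\cdots s_k$, put
$$\alpha(x_i)=\alpha(s)\,i,\qquad\alpha(s_i)=\alpha(z)\,i .$$
Block addresses have the same length parity as $\alpha(t)$. Variable addresses have the opposite parity.

**Lemma 4.** Let $t$ be closed and normal. Let $Y$ be a set of nodes of address $\alpha(t)$ with $\vdash t:|\xi|$ for all $\xi\in Y$. There is a set of pairwise disjoint pairs of proper descendants of $Y$, called *links*, such that:

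- **(a)** the two ends of each link have addresses
$$\alpha(s)\,(n+i)\,w\quad\text{and}\quad\alpha(z)\,(k+i)\,w \tag{1}$$
for some block $s=\lambda x_1\dots x_n.z\,s_1\cdots s_k$, some $i\ge1$ and some word $w$;
- **(b)** for every naming that gives linked nodes equal names, $\vdash\mathcal F(Y)$ has a proof with term $t$.

*Proof.* We prove a statement with hypotheses, by induction on a subterm $s$ in the parse of $t$. We are given a set $Y$ of nodes of address $\alpha(s)$. For each variable $x$ in scope, we are given a set $X_x$ of nodes of address $\alpha(x)$ and a finite-to-one map $u_x:X_x\to Y$. The subtrees rooted at all these nodes are pairwise disjoint, and
$$\big(x:[\,|\zeta|\mid u_x(\zeta)=\xi\,]\big)_x\vdash s:|\xi|\qquad(\xi\in Y).$$
We construct links inside these subtrees so that every naming respecting them yields a proof of $(\mathcal F(X_x)^{u_x})_x\vdash\mathcal F(Y)$ with term $s$.

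If $s=\Omega$, then $Y$ and all $X_x$ are empty. Use the proof consisting of empty formulas.

Let $s=\lambda x_1\dots x_n.z\,s_1\cdots s_k$. Add the sets $X_{x_i}=Y\cdot i$, with their parent maps. For each $\xi\in Y$, choose a derivation of $z\,s_1\cdots s_k:|\xi|[{>}n]$. It gives the head occurrence of $z$ the type of some node $h(\xi)\in X_z$ over $\xi$, and
$$|h(\xi)|[{>}k]=|\xi|[{>}n]. \tag{2}$$
It also contains one derivation of $s_l:|\zeta|$ for each $\zeta\in h(\xi)\cdot l$, where $1\le l\le k$. The rest of the context is distributed among these derivations.

Put $Y_l=h(Y)\cdot l$. The distributions give partitions $X_x=X_x^0\sqcup\dots\sqcup X_x^k$, where $X_z^0=h(Y)$ and $X_x^0=\emptyset$ for $x\ne z$. For $l\ge1$ they also give maps $v_x^l:X_x^l\to Y_l$ with
$$u_x|_{X_x^l}=h^{-1}\circ{\rm parent}\circ v_x^l. \tag{3}$$
The induction hypothesis applies to $s_l$ with these data.

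By (2), for each $\xi\in Y$ and $i\ge1$ we can choose an isomorphism between the subtrees rooted at $\xi\cdot(n+i)$ and those rooted at $h(\xi)\cdot(k+i)$. Link corresponding nodes, and add the links obtained by induction. These constructions use disjoint subtrees, so the links are pairwise disjoint. They have the form (1).

For a naming that respects the links, the axiom on $\mathcal F(h(Y))$ has conclusion
$$(h^{-1})_*\mathcal F(h(Y))=\mathcal F(Y_1)\Rightarrow\cdots\Rightarrow\mathcal F(Y_k)\Rightarrow\mathcal F_n(Y),$$
where each displayed arrow carries $h^{-1}\circ{\rm parent}$. Eliminate against the proofs for $s_1,\dots,s_k$. The partitions and (3) are exactly the side conditions. Finish with $n$ introductions. ∎

### Sorts

A *sort table* is a finite set of *sorts*. Each sort $\sigma$ has a finite list of sorts, of length $\operatorname{ar}\sigma$, and a kind, *early* or *late*. There is an early sort $\mathsf O$ and a late sort $\mathsf P$, both with empty list.

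For $i\le\operatorname{ar}\sigma$, let $\sigma\cdot i$ be the $i$-th listed sort. For larger $i$, let $\sigma\cdot i=\mathsf P$ if $\sigma$ is early, and $\sigma\cdot i=\mathsf O$ if $\sigma$ is late. Extend this action to words. Every letter exchanges $\mathsf O$ and $\mathsf P$.

Let $t_0,t_1$ be closed normal terms. Give $t_0$ the empty address and $t_1$ the address $1$. Fix a sort $\sigma_0$, and give everything with address $\beta$ the sort $\sigma_0\cdot\beta$.

The pair is *well sorted* if every block $\lambda x_1\dots x_n.z\,s_1\cdots s_k$, of sort $\sigma$ and with $z$ of sort $\tau$, satisfies one of the following.

- **(S1)** $n\ge\operatorname{ar}\sigma$, $k\ge\operatorname{ar}\tau$, and $\tau$ is late if $\sigma$ is late.
- **(S2)** $n=k=0$, and $\sigma,\tau$ have the same list and the same kind.

In either case, for all $i\ge1$,
$$\sigma\cdot(n+i)=\tau\cdot(k+i)\quad\text{or}\quad\big(\sigma\cdot(n+i),\ \tau\cdot(k+i)\big)=(\mathsf P,\mathsf O). \tag{4}$$

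The *call graph* has the sorts as vertices. Each block contributes an edge $\sigma\to\tau$ of weight
$$(k-\operatorname{ar}\tau)-(n-\operatorname{ar}\sigma).$$
Along a closed walk the arities cancel, so its weight is the sum of the numbers $k-n$.

**Proposition 5.** Suppose that $t_0,t_1$ are well sorted, that no edge leaves $\mathsf P$, and that no nonempty closed walk has weight $0$. If $\vdash t_0t_1:b_j$ for all $j\in J$, then some formula with family $(b_j)_{j\in J}$ has a proof with term $t_0t_1$.

*Proof.* Choose multisets $\mu_j$ such that $t_0$ has type $(\mu_j,b_j)$ and $t_1$ has every type in $\mu_j$. Unfold $((\mu_j,b_j))_j$ into a forest with root set $Y$. Apply Lemma 4 to $(t_0,Y)$ and to $(t_1,Y\cdot1)$. We obtain two matchings on the nodes.

*Claim: distinct nodes with the same address are not connected by links.*

The claim suffices. Name the roots, which have no links, by their indices $j$. Give the other connected components pairwise distinct names. This is a naming that respects all links. Lemma 4 gives proofs of $\mathcal F(Y\cdot1)\Rightarrow\mathcal F_1(Y)$ and of $\mathcal F(Y\cdot1)$, and one elimination proves $\mathcal F_1(Y)$.

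Suppose the claim fails, and take a simple path between two such nodes. For each link on the path, fix a description (1). Call $w$ its *suffix*. Say that the link is crossed *forward* if the path goes from the first address in (1) to the second.

*Directions.* Put $\epsilon=0$ for links of $t_0$ and $\epsilon=1$ for links of $t_1$. Consecutive links belong to different matchings, and every link changes the parity of the address length. Hence
$$\epsilon+\text{length of the source address}\pmod 2$$
is constant along the path. For a forward link this number is $|w|+1$, and for a backward link it is $|w|$. So two links are crossed in the same direction exactly when their suffix lengths have the same parity.

Let $\ell$ be the least suffix length on the path. Reversing the path if necessary, assume that links with suffix length $\ell$ are crossed forward.

*A closed walk.* Every address on the path has length at least $\ell+1$. Write it as $\beta\,m\,w_0$, where $m$ is a letter and $|w_0|=\ell$. We follow the number $m$ and the sort of $\beta$.

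A link with suffix length $\ell$ changes $\beta$ from $\alpha(s)$ to $\alpha(z)$, and adds $k-n$ to $m$. The sort of $\beta$ thus follows the edge contributed by $s$.

Any other link has a suffix $w'mw_0$. It leaves $m$ unchanged, and moves $\beta$ between $\alpha(s)(n+i)w'$ and $\alpha(z)(k+i)w'$. It is crossed forward exactly when $|w'|$ is odd. In the first case of (4), the sort of $\beta$ is unchanged. In the second case there are two possibilities:

- if $|w'|$ is odd, the sort goes from $\mathsf P\cdot w'=\mathsf O$ to $\mathsf O\cdot w'=\mathsf P$;
- if $|w'|$ is even, it goes from $\mathsf O\cdot w'=\mathsf O$ to $\mathsf P\cdot w'=\mathsf P$.

The endpoints have the same address. We therefore obtain a nonempty closed walk in the call graph enlarged by an edge $\mathsf O\to\mathsf P$. It cannot use that edge, since no edge leaves $\mathsf P$. Its weight is the total change in $m$, which is $0$. This is a contradiction. ∎

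## 4. A universal term satisfying the criterion

**Proposition 6.** From a closed term $M$ one can compute closed normal terms $t_0,t_1$ that satisfy the sorting and graph hypotheses of Proposition 5, and such that $t_0t_1$ has the Böhm tree of $M$.

The construction uses standard tools: de Bruijn-style environments, Scott encodings, continuation passing and counter machines. Two further devices rule out closed walks of weight zero.

First, each computation step pushes dummy arguments, which are all removed at the end. Second, no value is passed unchanged around a loop. It is wrapped in new boxes at each iteration, and travels with a term that knows how many boxes to remove.

Below, $\_$ is an unused bound variable, and $\Omega^m$ denotes $m$ successive arguments or list entries $\Omega$.

### 4.1 Producing a head normal form

Put $z::\rho=\lambda v.\,v\,z\,\rho$ and $\rho^+=\Omega::\rho$. Define
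$$
\begin{aligned}
\mathrm{hd}&=\lambda\rho.\ \rho\,(\lambda z\,\rho'.\,z),\\
\mathrm{tl}(X)&=\lambda\rho.\ \rho\,(\lambda z\,\rho'\,\_.\ X\rho'),\\
\mathrm{pad}(X)&=\lambda\rho.\ X\,\rho^+\,\Omega\,\Omega,\\
\mathrm{app}(X,W)&=\lambda\rho.\ X\,\rho^+\,W,\\
\mathrm{lam}(X)&=\lambda\rho\,z.\ X\,(z::\rho).
\end{aligned}
$$
In $\mathrm{app}(X,W)$, the binder deliberately captures $\rho$ in $W$.

Let $\Gamma$ be a list of variables and $\Omega$'s, numbered from $0$. Define $\lceil\Gamma\rceil$ by $\lceil\ \rceil=\Omega$ and $\lceil z\,\Gamma\rceil=z::\lceil\Gamma\rceil$. Induction gives
$$\mathrm{tl}^m(\mathrm{hd})\,\lceil\Gamma\rceil\,\Omega^m=_\beta\Gamma_m,\qquad
\mathrm{pad}^j(X)\,\lceil\Gamma\rceil=_\beta X\,\lceil\Omega^j\Gamma\rceil\,\Omega^{2j}.$$
Therefore
$$\mathrm{pad}^j(\mathrm{tl}^{2j}(\mathrm{hd}))\,\lceil\Gamma\rceil=_\beta\Gamma_j. \tag{5}$$

### 4.2 A counter machine

We use a deterministic machine with $d$ counters. According to which counters are zero, it either halts or adds a vector $\delta\in\{-1,0,1\}^d$, never making a counter negative. Its finite control is stored in counters with values $0$ and $1$. Such machines compute all partial recursive functions [6]. An instruction may carry a label.

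A *task* is a pair $(N,\Gamma)$, where $N$ is a λ-term whose free variables occur in $\Gamma$. Fix one machine that treats a coded task as follows.

1. Using unlabelled steps, it head-reduces $N$, and runs forever if $N$ has no head normal form. Otherwise it obtains $\lambda z_1\dots z_n.\,y\,N_1\cdots N_k$, with the $z_i$ distinct and not in $\Gamma$. Put
$$\Gamma'=z_n\cdots z_1\,\Omega\,\Gamma,$$
and let $j$ be a position of $y$ in $\Omega^k\Gamma'$. The machine loads $2j,j,k,n$ into four counters, and keeps the code of the task.

2. Counting these down, it makes consecutive steps labelled hd (once), tl ($2j$ times), pad ($j$ times), app ($k$ times) and lam ($n$ times). It then halts immediately. The control remembers the previous label, and a counter records the number of app steps made.

3. Each app instruction has an alternative update $\delta'$, which changes only the control state. If $\delta'$ is used at the $i$-th app step, the machine computes, by unlabelled steps, the task
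$$(N_i,\ \Omega^{k-i+1}\Gamma'),$$
and treats it as in 1.

Step 3 is possible because the new task is a computable function of the old task and $i$. A configuration *starts* a task if the machine, run from it, begins treating that task after finitely many unlabelled steps.

### 4.3 Dummy arguments

Define
$$\kappa_0=\lambda q.q,\qquad\mathrm{pop}(\kappa)=\lambda q\,\_.\ \kappa\,(\lambda\_.q),\qquad\kappa_{m+1}=\mathrm{pop}(\kappa_m).$$
By induction,
$$\kappa_m\,Q\,\Omega^{2m}=_\beta Q. \tag{6}$$

With $\kappa$ fresh, write
$$\{c\}=\lambda\kappa.\ c\ \mathrm{pop}(\kappa)\ \Omega\ \Omega .$$
Write $c\leadsto c'$ if, for some $l\ge1$ and every $m$, the term $c\,\kappa_m\Omega^{2m}$ head-reduces in at least one step to $c'\,\kappa_{m+l}\Omega^{2(m+l)}$. This relation is transitive, and
$$(\lambda\vec x.\{c\})\,\vec t\ \leadsto\ c[\vec t/\vec x].$$

### 4.4 Registers

For $i=1,2,3$ put $\mathrm{in}_i(t)=\lambda k_1k_2k_3.\{k_i\,t\}$, and write $\mathrm{box}=\mathrm{in}_1$. Define
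$$
\begin{aligned}
u_0&=\lambda b\,k.\{b\,k\,\Omega\,\Omega\},\\
\mathrm{next}(u)&=\lambda b\,k.\big\{b\ \big(\lambda b'.\{u\ b'\ (\lambda b''.\{b''\,k\,\Omega\,\Omega\})\}\big)\ \Omega\ \Omega\big\},\\
u_{m+1}&=\mathrm{next}(u_m).
\end{aligned}
$$
For all terms $v,k$,
$$u_m\ \mathrm{box}^{2m+1}(v)\ k\ \leadsto\ k\,v. \tag{7}$$
Indeed, $u_0$ removes one box. The term $u_{m+1}$ removes one box, then $2m+1$ boxes by calling $u_m$, and then one more.

A *register* is a pair of terms $R=(p,u)$, passed or bound as two successive arguments. It *holds* $v$ if it equals $(\mathrm{box}^{2m+1}(v),u_m)$ for some $m$. Put
$$
\begin{aligned}
\mathrm{new}(v)&=(\mathrm{box}(v),\,u_0),\\
R^{\delta}&=(\mathrm{box}^{2+\delta}(p),\ \mathrm{next}(u))\qquad(\delta=-1,0,1),\\
\mathrm{case}(R;k_1,k_2,k_3)&=u\ p\ (\lambda b.\{b\,k_1k_2k_3\}).
\end{aligned}
$$
The register $\mathrm{new}(v)$ holds $v$. If $R$ holds $v$, so does $R^0$. If $R$ holds $\mathrm{in}_i(t)$, then (7) gives
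$$\mathrm{case}(R;k_1,k_2,k_3)\leadsto k_i\,t. \tag{8}$$

Represent a number $m$ by $\overline m=\mathrm{box}^m(\mathrm{in}_2(\Omega))$. If $R$ holds $\overline m$ and $m+\delta\ge0$, then $R^\delta$ holds $\overline{m+\delta}$.

### 4.5 The interpreter

The interpreter has a register for its own program, one for the environment, and one for each counter. Three further arguments accumulate the output. Define
$$\Pi=\lambda R_{\rm pr}R_{\rm env}R_1\dots R_d\,X_SX_AX_L.\ \big\{\mathrm{case}(R_{\rm pr};\ \Omega,\ \lambda f.\{T_{()}\},\ \Omega)\big\}.$$
For a binary word $w$ of length less than $d$, put
$$T_w=\mathrm{case}\big(R_{|w|+1};\ \lambda\_.\{T_{w1}\},\ \lambda\_.\{T_{w0}\},\ \Omega\big).$$

A word $w$ of length $d$ records which counters are nonzero, and so determines an instruction. Patterns that never occur are assigned the unlabelled update $0$. Let $X$ be $X_S$ if the previous label is hd or tl, $X_A$ if it is pad or app, and $X_L$ if it is lam.

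For a halting instruction, put
$$T_w=\mathrm{case}\big(R_{\rm env};\ \Omega,\ \Omega,\ \lambda\rho\,\kappa.\ \kappa\,(X\rho^+)\big).$$
For an instruction with update $\delta$, put
$$T_w=f\ R_{\rm pr}^0\,R_{\rm env}^0\,R_1^{\delta_1}\cdots R_d^{\delta_d}\ Y_S\,Y_A\,Y_L .$$
Here $Y_S,Y_A,Y_L$ are $\Omega$, except that a labelled instruction sets one of them according to its label:
$$Y_S=\mathrm{hd}\text{ or }\mathrm{tl}(X),\qquad Y_A=\mathrm{pad}(X)\text{ or }\mathrm{app}(X,W),\qquad Y_L=\mathrm{lam}(X),$$
where
$$W=f\ R_{\rm pr}^0\ \mathrm{new}(\mathrm{in}_3(\rho^+))\ R_1^{\delta'_1}\cdots R_d^{\delta'_d}\ \Omega\,\Omega\,\Omega\ \kappa_0 .$$

Finally, let $\gamma$ be the initial configuration for $M$ with the empty list. Put $t_1=\Pi$ and
$$t_0=\lambda f.\ f\ \mathrm{new}(\mathrm{in}_2(\Pi))\ \mathrm{new}(\mathrm{in}_3(\Omega))\ \mathrm{new}(\overline{\gamma_1})\cdots\mathrm{new}(\overline{\gamma_d})\ \Omega\,\Omega\,\Omega\ \kappa_0 .$$
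Both terms are closed, normal and computable from $M$.

### 4.6 The Böhm tree

A *call* for a task $(N,\Gamma)$ is a term
$$\Pi\,R_{\rm pr}R_{\rm env}R_1\cdots R_d\,\Omega\,\Omega\,\Omega\,\kappa_0$$
whose registers hold $\mathrm{in}_2(\Pi)$, $\mathrm{in}_3(\lceil\Gamma\rceil)$ and the numerals of a configuration that starts the task.

By (8), each machine step is simulated by $\leadsto$: the interpreter retrieves $\Pi$, tests the counters, and applies $\Pi$ to the updated arguments. So if $N$ has no head normal form, the call has an infinite head reduction.

Otherwise the machine halts, and the accumulated output is $Z=\mathrm{lam}^n(Z_k)$, where
$$Z_0=\mathrm{pad}^j(\mathrm{tl}^{2j}(\mathrm{hd})),\qquad Z_i=\mathrm{app}(Z_{i-1},W_i),$$
and $W_i$ is the instance of $W$ at the $i$-th app step. By (8), (6) and (5), for some $m$ the call is β-equal to
$$
\begin{aligned}
\kappa_m\,(Z\lceil\Omega\,\Gamma\rceil)\,\Omega^{2m}
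&=_\beta\lambda z_1\dots z_n.\ Z_k\lceil\Gamma'\rceil\\
&=_\beta\lambda z_1\dots z_n.\ Z_0\,\lceil\Omega^k\Gamma'\rceil\,W'_1\cdots W'_k\\
&=_\beta\lambda z_1\dots z_n.\ y\,W'_1\cdots W'_k .
\end{aligned}
$$
Here $W'_i=W_i[\lceil\Omega^{k-i}\Gamma'\rceil/\rho]$ is a call for $(N_i,\Omega^{k-i+1}\Gamma')$.

By coinduction, every call for $(N,\Gamma)$ has the Böhm tree of $N$. Since $t_0t_1$ reduces to a call for $M$, it has the Böhm tree of $M$.

### 4.7 The sorts

Use the following table, with $\sigma_0=\mathsf T$. The sorts in the last six rows are the *control sorts*.

| Sort | List | Kind |
|---|---|---|
| $\mathsf P,\mathsf P'$ | empty | late |
| $\mathsf E_0,\mathsf E_1,\mathsf E_2$ | $\mathsf V$ | late |
| $\mathsf V$ | $\mathsf P',\mathsf E_1$ | late |
| $\mathsf S$ | $\mathsf E_2$ | late |
| $\mathsf A$ | $\mathsf E_0$ | late |
| $\mathsf L$ | $\mathsf E_0$ | early |
| $\mathsf O,\mathsf Q$ | empty | early |
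| $\mathsf K$ | $\mathsf Q$ | early |
| $\mathsf T$ | $\mathsf F$ | early |
| $\mathsf B_0,\mathsf B_1,\mathsf B_2$ | $\mathsf C_1,\mathsf G,\mathsf H,\mathsf K$ | early |
| $\mathsf C_0,\mathsf C_1$ | $\mathsf B_1,\mathsf K$ | early |
| $\mathsf G$ | $\mathsf F,\mathsf K$ | early |
| $\mathsf H$ | $\mathsf E_0,\mathsf K$ | early |
| $\mathsf U$ | $\mathsf B_2,\mathsf C_0,\mathsf K$ | early |
| $\mathsf F$ | $d+2$ copies of $(\mathsf B_0,\mathsf U)$, then $\mathsf S,\mathsf A,\mathsf L,\mathsf K$ | early |

The table determines the sort of every block and variable:

- $\Pi$ and $f$ have sort $\mathsf F$, and registers have sorts $(\mathsf B_0,\mathsf U)$.
- $X_S,X_A,X_L$ have sorts $\mathsf S,\mathsf A,\mathsf L$, and every $\kappa$ has sort $\mathsf K$.
- A block $\mathrm{in}_i(t)$ has sort $\mathsf B_0$ or $\mathsf B_1$. Its content $t$ has sort $\mathsf B_1,\mathsf F,\mathsf E_0$ for $i=1,2,3$ respectively.
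- The branches of a case have sorts $\mathsf C_1,\mathsf G,\mathsf H$. The continuation $\lambda b.\{\dots\}$ in case, and the two continuations in next, have sort $\mathsf C_0$ or $\mathsf C_1$.

The blocks consisting of a bare variable are listed next. Each satisfies (S2) and has weight $0$.

| Argument | Edge |
|---|---|
| $p$ in $\mathrm{box}(p)$ | $\mathsf B_1\to\mathsf B_0$ |
| $p$ in case | $\mathsf B_2\to\mathsf B_0$ |
| $b'$ in next | $\mathsf B_2\to\mathsf B_1$ |
| $k$ in $u_0$ and next | $\mathsf C_1\to\mathsf C_0$ |
| $\rho'$ in tl | $\mathsf E_2\to\mathsf E_1$ |
| $\rho$ in $z::\rho$ and $\rho^+$ | $\mathsf E_1\to\mathsf E_0$ |
| $z$ in $z::\rho$ | $\mathsf P'\to\mathsf P$ |

All other blocks satisfy (S1), and give the following edges. The possible sorts of $X$ follow from the order of the labels in §4.2.

| Block | Edge | Weight |
|---|---|---|
| $t_0$; $W$ | $\mathsf T\to\mathsf F$; $\mathsf O\to\mathsf F$ | $0$ |
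| every $\lambda\vec x.\{c\}$ | control $\to$ control | $2$ |
| $\lambda\rho\,\kappa.\,\kappa(X\rho^+)$ | $\mathsf H\to\mathsf K$ | $0$ |
| $\mathrm{pop}(\kappa)$ | $\mathsf K\to\mathsf K$ | $-1$ |
| $\kappa_0$ | $\mathsf K\to\mathsf Q$ | $0$ |
| $\lambda\_.q$ | $\mathsf Q\to\mathsf Q$ | $-1$ |
| $X\rho^+$ | $\mathsf Q\to\mathsf L,\mathsf A$ or $\mathsf S$ | $0$ |
| $\mathrm{lam}(X)$ | $\mathsf L\to\mathsf L,\mathsf A$ or $\mathsf S$ | $-1$ |
| $\mathrm{pad}(X)$; $\mathrm{app}(X,W)$ | $\mathsf A\to\mathsf A$ or $\mathsf S$ | $2$; $1$ |
| $\mathrm{hd}$, $\mathrm{tl}(X)$ | $\mathsf S\to\mathsf E_2$ | $0$ |
| $z::\rho$, $\rho^+$ | $\mathsf E_i\to\mathsf V$ | $0$ |
| $\lambda z\,\rho'\,\_.\,X\rho'$ | $\mathsf V\to\mathsf S$ | $-1$ |
| $\lambda z\,\rho'.\,z$ | $\mathsf V\to\mathsf P'$ | $0$ |

No edge leaves $\mathsf P$. No edge goes backward in the sequence of groups
$$\{\mathsf T,\mathsf O\},\ \ \text{control},\ \ \{\mathsf K\},\ \ \{\mathsf Q\},\ \ \{\mathsf L\},\ \ \{\mathsf A\},\ \ \{\mathsf S,\mathsf E_2,\mathsf E_1,\mathsf E_0,\mathsf V\},\ \ \{\mathsf P'\},\ \ \{\mathsf P\}.$$
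A closed walk therefore stays in one group. Within each group, the edges of weight $0$ form an acyclic graph, and all other edges have the same sign. So no nonempty closed walk has weight $0$. This proves Proposition 6. ∎

## 5. Proof of Theorem 1

For closed $M$, put $M^*=t_0t_1$. In general, put $M^*=(\lambda\vec x.M)^*\,\vec x$. This term has the Böhm tree of $M$. By currying the family and using Lemma 3(3), it suffices to treat closed terms.

**(a)** If $M$ inhabits the family, so does $M^*$, and Propositions 5 and 6 give the proof. The converse follows from Lemma 3(1), since $M$ and $M^*$ have the same typings.

**(b)** Let $B$ be a bounded formula representing the family. By (a), some formula $A$ with the same family has a proof with term $M^*$. The formula $A\Rightarrow_{\rm id}B$ is bounded. Choose $N\ge1$ bounding both the lengths and the letters of the addresses in its named forest. Define
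$$\eta_0(x)=x,\qquad\eta_{m+1}(x)=\lambda y_1\dots y_N.\ x\ \eta_m(y_1)\cdots\eta_m(y_N).$$
The term $E=\lambda x.\eta_N(x)$ is η-equal to the identity, so it has all the root types of this forest. Apply Lemma 4 to $E$.

There can be no links. For a block with $N$ arguments, the second address in (1) contains a letter greater than $N$. Every other block is a variable at nesting depth $N$. By induction on the depth, that block and its variable have addresses of length at least $N$, so the addresses in (1) are too long.

Lemma 4(b) therefore applies to the given naming, and $\vdash A\Rightarrow_{\rm id}B$ has a proof with term $E$. An elimination proves $\vdash B$ with term $EM^*=_{\beta\eta}M^*$. ∎

## 6. Proof of Theorem 2

We identify countable index sets with subsets of $I$. Put $\iota=([e],e)$, and let $m_n$ be the multiset consisting of $n$ copies of $\iota$ and one $e$. Consider the family
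$$(f:m_n,\ e)_{n\in\mathbb N}. \tag{9}$$
It is inhabited by $Y_f$, by induction on $n$, since $Y_f=_\beta fY_f$. It is represented by Ehrhard's sequent
$$(\varepsilon_{K'}\Rightarrow_{\rm incl}\varepsilon_K)^u\vdash\varepsilon_{\mathbb N},$$
where $K=\{(n,i):0\le i\le n\}$, $K'=\{(n,i):0\le i<n\}$ and $u(n,i)=n$.

### (a) The original logic

Erasing the indices from an LJ(I) proof gives a simple typing of its term, with a constant of base type. The term therefore has a β-normal form. Replacing the constant by $\Omega$ gives an inhabitant with finite Böhm tree.

Conversely, suppose that there is such an inhabitant. We may take it to be a normal term $t$ in the sense of Section 3. Call two formulas *similar* if they have the same domain and family. Replacing a formula of a sequent by a similar one preserves provability in LJ(I), by [5, Theorem 4 and Lemmas 5–6]. These results do not assume that $J$ is finite.

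We argue by induction on $t$. If $t=\Omega$, all domains are empty, and the sequent is provable by [5, Lemma 7].

Let $t=\lambda x_1\dots x_n.z\,t_1\cdots t_k$. Replacing leaves $\varepsilon_L$ by $\varepsilon_\emptyset\Rightarrow\varepsilon_L$ as necessary, assume that the conclusion has at least $n$ antecedents, and move these to the context. Assume likewise that the hypothesis for $z$ has at least $k$ antecedents. Split the domains of the hypotheses as in Lemma 4. The sequents for $t_1,\dots,t_k$ consist of finite formulas, and are provable by induction. An axiom and $k$ eliminations give a conclusion similar to the required one. Replace it by the required one, and apply $n$ introductions.

Finally, suppose that a normal term has type $e$ in the context $f:m_n$, with $n\ge1$. Its head must be $f$, used at type $\iota$, and it must have a first argument of type $e$ in the context $f:m_{n-1}$. Its depth is therefore at least $n$. Hence no term with finite Böhm tree inhabits (9).

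### (b) The βη-class cannot be kept

Write $\Delta=\lambda x.f(xx)$. The βη-reducts of $Y_f$ are the terms $f^m(\Delta\Delta)$. Suppose that a sequent representing (9) has a proof with term βη-equal to $Y_f$. By confluence, postponement of η [1] and Lemma 3(4), it has a proof whose term η-reduces to some $f^m(\Delta\Delta)$.

*Removing the η-expansions.* Write $A\approx A'$ if some isomorphism of their forests preserves the names of the roots and of all nodes with sufficiently long addresses. This is an equivalence relation, and it preserves families. Add a *conversion* rule that replaces the conclusion of a sequent by an equivalent formula, leaving the term unchanged. Lemma 3(1) and (2) still hold.

In this enlarged system, proof terms are closed under η-reduction. To see this, consider a subproof with term $\lambda y.Py$, where $y$ is not free in $P$. Let $P$ have formula $C\Rightarrow_uB$, and let the axiom for $y$ have hypothesis $H^v$. Then $C\approx v_*H$. Up to conversion, the abstraction has formula $H\Rightarrow_{uv}B'$ with $B'\approx B$, and this is equivalent to $C\Rightarrow_uB$. So we can delete the hypothesis for $y$ from the proof of $P$ and convert.

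We obtain a proof in the enlarged system with term $f^m(\Delta\Delta)$. Choose $N\ge1$ such that its finitely many conversions preserve all names at addresses of length at least $N$. For each $n$, the index $n+m$ of (9) yields an index at which the subproof for $\Delta\Delta$ gives a derivation of $f:m_n\vdash\Delta\Delta:e$.

*The types are forced.* Put $\theta_0=e$ and $\theta_n=([\theta_{n-1},\dots,\theta_0],e)$. We claim that, in any derivation of $f:m_n\vdash\Delta\Delta:e$, the left $\Delta$ has type $\theta_n$.

Let its type be $(\mu,e)$. If it uses $f$ at type $e$, then $\mu=[\,]$ and $n=0$. Otherwise it uses $f$ at type $\iota$, and $\mu=[(\mu',e)]+\mu'$, where $(\mu',e)$ is the type of the first $x$. The typings of the right $\Delta$ then combine into a derivation of $f:m_{n-1}\vdash\Delta\Delta:e$ whose left type is $(\mu',e)$. By induction $(\mu',e)=\theta_{n-1}$, which proves the claim.

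Similarly, whenever either copy of $\Delta$ has type $\theta_l$ with $l\ge1$, its first $x$ has type $\theta_{l-1}$, because $\mu'$ has $l-1$ elements.

*A collision of names.* The children of a node of type $\theta_l$ have distinct types. We may therefore denote the nodes of the hypothesis for $x$, over a given index, by the sequences of subscripts of the types leading to them.

At an index where $\Delta$ has type $\theta_l$, the application $xx$ matches the children of the root $\theta_{l-1}$ of this hypothesis with its other roots. Hence
$$(l-1,i,w')\text{ and }(i,w')\text{ have the same name whenever } i<l-1\text{ and }|w'|\ge N. \tag{10}$$

Take $n=N+3$, $p=N+2$, $q=N+1$ and $w=(N,N-1,\dots,0)$. Let $A$ be the argument formula of the application $\Delta\Delta$, and consider its nodes over the chosen index.

By (10) for the left $\Delta$, the nodes $(p,q,w)$ and $(q,w)$ of $A$ have the same name. By (10) for the right $\Delta$, at the root of type $\theta_p$, so do $(p,q,w)$ and $(p,w)$. But $(p,w)$ and $(q,w)$ are distinct nodes with the same address $1^{N+1}$. This contradicts the definition of a naming.

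### (c) Boundedness is needed

For $j\ge1$, let $a_j[j]=[e]$ and $a_j[i]=[\,]$ for $i\ne j$. Choose formulas $A,B$ with family $(a_j)_{j\ge1}$ whose sets of non-root names are disjoint. The family of $A^{\rm id}\vdash B$ is inhabited by the variable $x$.

Suppose that this sequent is provable. By Lemma 3(1) and (4), it has a proof with term $\lambda y_1\dots y_n.\,z\,P_1\cdots P_k$. Take $j>n$. The hypotheses for the $y_i$ have no index over $j$, so $z=x$.

Consequently, removing $n$ antecedents from $B$ gives the same formula as removing $k$ antecedents from a relocated restriction of $A$. The child of the root $j$ in $B$ therefore bears a non-root name of $A$, a contradiction. ∎
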